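# Rational Solutions for the Exterior Field of an Arbitrary Rotating Neutron Star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the Einstein–Maxwell equations that are rational in spheroidal coordinates are shown to admit any finite set of gravitational and electromagnetic multipole moments. The least degree needed is determined, and explicit families through the Kerr–Newman metric are constructed. It is further proved that every asymptotically flat, stationary and axisymmetric electrovac exterior without ergoregion is a limit of such solutions. The approximants are regular outside any prescribed neighbourhood of the star and converge there uniformly, at a geometric rate. No weak-field or slow-rotation assumption is made.

PACS numbers: 04.20.Jb, 04.40.Nr, 97.60.Jd

## I. INTRODUCTION

The field outside a *neutron star* (NS) depends on more than its mass $M$ and angular momentum $J$. Numerical models give a quadrupole moment $Q\simeq-cJ^2/M$, with $c$ well above the Kerr value 1 [2]. The star also carries higher moments and a magnetic dipole $\mu$. An analytic model should be able to fit all of these, and should have no singularities outside the star.

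Manko, Mielke and Sanabria-Gómez [1] found a four-parameter electrovac metric that is *rational* in spheroidal coordinates. It was later enlarged to nine parameters, of which five remain for an asymptotically flat, reflection-symmetric source [3]. Other rational families go back to Refs. [4–6]. The quadrupole moment of the metric of [1] is restricted, however. Berti and Stergioulas [7] showed that $|Q|\ge M^3/4$ when $J=\mu=0$, and that slowly rotating stars cannot be fitted with real parameters.

Later work therefore turned to soliton metrics involving more square roots [8–11]. The $N$-soliton solution [12] can be parametrized by generic multipole moments [13], and arbitrary moments can be generated from static seeds [14]. Neither procedure retains rationality or controls the singularities. The convergence of vacuum soliton approximations to NS exteriors was observed numerically by Teichmüller, Fröb and Maucher [15], who had to locate the singularities case by case. The closest analytic work is that of Ansorg *et al.* [16], who treat Bäcklund-type approximations for vacuum Dirichlet problems, with an existence theory for sufficiently weak fields.

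The present paper shows that rationality imposes no restriction on the field that can be modelled. Theorem 2 realizes *arbitrary* moments up to any order. Theorem 3, the main result, approximates an *arbitrary exterior*, magnetized or not, by regular rational solutions up to any neighbourhood of the stellar surface. To our knowledge both statements are new, and the second is new even without the requirement of rationality. Theorem 1 supplies the metric. It is a form of the known $N$-soliton solution that remains valid for multiple roots.

## II. RATIONAL SOLUTIONS OF ARBITRARY DEGREE

We use the line element
$$ds^2=-f(dt-\omega\,d\varphi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],$$
put $r^2=\rho^2+z^2$, and write the Ernst potentials [17] as $\mathcal E=(1-\xi)/(1+\xi)$, $\Phi=q/(1+\xi)$. Define
$$\eta={\rm diag}(1,-1,1),\qquad g_0={\rm diag}(1,-1,-1),\qquad V=\frac{(1,\xi,q)^T}{1+\xi},$$
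$$f=V^\dagger\eta V,\qquad g=\frac2fVV^\dagger\eta-1,\qquad \mathcal J=dg\,g .$$
Then $g^2=1$. With $*d\rho=dz$ and $*dz=-d\rho$, the Ernst equations take the standard form (see, e.g., [18])
$$d(\rho*\mathcal J)=0. \tag{1}$$
The remaining field equations, with $A_t=-{\rm Re}\,\Phi$, are
$$d\omega=\frac{\rho}{f^2}*\vartheta,\qquad dA_\varphi+\omega\,dA_t=\frac\rho f*d\,{\rm Im}\,\Phi,\qquad \partial\gamma=\frac{i\rho}8\,{\rm tr}(\partial g\,g)^2, \tag{2}$$
where $\vartheta={\rm Im}(d\mathcal E+2\bar\Phi\,d\Phi)$ and $\partial=\partial_z-i\partial_\rho$.

For a function $h(w)$ let $\tilde h(w)=\overline{h(\bar w)}$. Take the data on the upper axis to be
$$\xi(0,z)=\frac{B(z)}{A(z)}=\sum_{j\ge0}\frac{m_j}{z^{j+1}},\qquad q(0,z)=\frac{C(z)}{A(z)}=\sum_{j\ge0}\frac{q_j}{z^{j+1}}, \tag{3}$$
where $A$ is a monic polynomial of degree $N$ and $B,C$ have lower degree. Common factors are allowed. We speak of a *rational solution of degree $N$* if
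$$\tilde AA-\tilde BB+\tilde CC=\Delta^N,\qquad \Delta=w^2-k^2,\qquad k^2\in\mathbb R. \tag{4}$$
This extends the double-root condition of [1].

Let $F$ be the companion matrix of $A$ and let $\mathbf b=(0,\dots,0,1)^T$. Let the two rows of $\mathbf c$ contain the coefficients of $B$ and $C$, so that $\mathbf c(w-F)^{-1}\mathbf b=(B,C)^T/A$. With $\sigma={\rm diag}(1,-1)$ and $\varepsilon={\rm diag}(1_N,-1_N)$, put
$$\mathcal B=\begin{pmatrix}\mathbf b&0\\0&\mathbf c^\dagger\sigma\end{pmatrix},\qquad \mathcal C=\begin{pmatrix}0&\mathbf b^\dagger\\ \mathbf c&0\end{pmatrix},\qquad H=\begin{pmatrix}F&\mathbf b\mathbf b^\dagger\\ \mathbf c^\dagger\sigma\mathbf c&F^\dagger\end{pmatrix}.$$
Taking a Schur complement gives $\det(w-H)=\tilde AA-\tilde BB+\tilde CC$.

For large $r$ let $Y=[\rho^2+(z-H)^2]^{1/2}$ be the root asymptotic to $r$, and let $P$ be its upper left $N\times N$ block. Matrix roots of this kind were used, together with a Sylvester equation, in [18]. Interchanging the blocks turns $H$ into $H^\dagger$, so the lower right block of $Y$ is $P^\dagger$. Finally put
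$$\Sigma=2\begin{pmatrix}P&-\mathbf b\mathbf b^\dagger\\-\mathbf c^\dagger\sigma\mathbf c&P^\dagger\end{pmatrix},\qquad W=\mathcal C\,\Sigma^{-1}\varepsilon(Y-z+H)\varepsilon\,\mathcal B\,(1,-1,0)^T .$$

**Theorem 1.** *The functions*
$$\begin{pmatrix}\xi\\ q\end{pmatrix}=\mathbf c\,P^{-1}\mathbf b,\qquad e^{2\gamma}=\frac{|\det P|^2(1-|\xi|^2+|q|^2)}{\det Y},$$
$$\omega=2i(W_1+W_2),\qquad A_\varphi=\omega\,{\rm Re}\,\Phi+2\,{\rm Im}\,W_3 \tag{5}$$
*solve (1) and (2) with the axis data (3). If $m_0$ and $q_0$ are real, then $\gamma=\omega=A_\varphi=0$ on both distant parts of the axis.*

*Suppose that (4) holds, and introduce spheroidal coordinates by $z=xy$, $\rho^2=(x^2-k^2)(1-y^2)$. Then*
$$Y=\sum_{j=0}^{N-1}\binom{1/2}{j}(1-y^2)^j(H^2-k^2)^j(x-yH)^{1-2j}, \tag{6}$$
*so the metric and the electromagnetic potential are rational in $x$ and $y$.*

Our $x$ is $k$ times that of [1]. This choice covers prolate, oblate and spherical coordinates at once.

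*Proof.* Let $H_+=H$ and $H_-=\varepsilon H\varepsilon$, with corresponding roots $Y_\pm$. Put
$$\Lambda_\pm=Y_\pm+z-H_\pm,\qquad \Lambda'_\pm=Y_\pm-z+H_\pm .$$
For either sign, $\Lambda\Lambda'=\rho^2$, and differentiation gives
$$\rho*d\Lambda=-\Lambda\,d\Lambda',\qquad \rho*d\Lambda'=\Lambda'd\Lambda .$$
Since $H_+-H_-=2\mathcal{BC}$, we have $\Sigma=\Lambda_++\Lambda'_-$. The matrix $\Sigma'=\Lambda'_++\Lambda_-$ satisfies
$$\Sigma'-\Sigma=4\mathcal{BC},\qquad \Lambda_+\Sigma'=\Sigma\Lambda_-=\rho^2+\Lambda_+\Lambda_- . \tag{7}$$

Write $u=(\xi,q)^T$ and
$$\Xi=\mathcal C\,{\rm diag}(P,P^\dagger)^{-1}\mathcal B=\begin{pmatrix}0&u^\dagger\sigma\\u&0\end{pmatrix}.$$
The first column of $1+\Xi$ is proportional to $V$, and the other two are $\eta$-orthogonal to it. Hence $g=(1+\Xi)g_0(1+\Xi)^{-1}$, and
$$gg_0=(1+\Xi)(1-\Xi)^{-1}=1+4\mathcal C\Sigma^{-1}\mathcal B,\qquad (gg_0)^{-1}=1-4\mathcal C\Sigma'^{-1}\mathcal B .$$
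By (7), it follows that $\mathcal J=-4\mathcal C\Sigma^{-1}d\Sigma\,\Sigma'^{-1}\mathcal B$ and
$$d(\Sigma^{-1}\Lambda_+)=\Sigma^{-1}(\Lambda'_+d\Lambda_+-\Lambda_-d\Lambda'_-)\Sigma'^{-1}=\Sigma^{-1}(\rho*d\Sigma)\Sigma'^{-1}.$$
Therefore
$$\rho*\mathcal J=4\,d(\mathcal C\Sigma^{-1}\Lambda'_-\mathcal B), \tag{8}$$
which proves (1).

The definition of $g$ also gives
$$\mathcal J=\frac2f\Big(dV\,V^\dagger-V\,dV^\dagger-\frac{i\vartheta}fVV^\dagger\Big)\eta .$$
Apply this to $(1,-1,0)^T$. The first two components of the result add up to $-2i\vartheta/f^2$, and the third is $2d\Phi/f-2i\Phi\vartheta/f^2$. Together with (8), this proves the first two equations in (2).

For the third equation, put $a_\pm=\Lambda_\pm(\Lambda_\pm+i\rho)^{-1}$ and $\delta=a_++a_--1$. Then
$$\partial\Sigma=2\delta,\qquad i\rho\,\partial\log\det Y=2\,{\rm tr}\,a_+(1-a_+),$$
and (7) gives $i\rho\delta=(1-a_+)\Sigma a_-=a_+\Sigma'(1-a_-)$. With $\hat a=\delta a_-\delta^{-1}$, this reads
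$$i\rho\,\delta\Sigma^{-1}=\hat a(1-a_+),\qquad i\rho\,\delta\Sigma'^{-1}=(1-\hat a)a_+ .$$
Since $\hat a$ is similar to $a_+$,
$$i\rho\,\partial\log\frac{\det\Sigma}{\det Y}={\rm tr}(\hat a-a_+)^2=(i\rho)^2\,{\rm tr}\big[\delta(\Sigma^{-1}-\Sigma'^{-1})\big]^2=\frac{(i\rho)^2}4{\rm tr}(\partial g\,g)^2 .$$
Thus $e^{2\gamma}=\det\Sigma/\det(2Y)$ solves (2), and this is the expression in (5).

On the upper axis $Y=z-H$ and $\Lambda'_-=0$, which yields (3), $\gamma=0$ and $W=0$. On the lower axis $\Lambda_+=0$, so $\gamma=0$ and $W=(-\bar m_0,m_0,q_0)^T$. This proves the assertions about the axis.

Finally, $Y^2=(x-yH)^2+(1-y^2)(H^2-k^2)$, and (4) implies $(H^2-k^2)^N=0$. The binomial series therefore terminates, which gives (6). ∎

Call a function *symmetric* if it is real on the imaginary axis. Call the data symmetric if $m_j/i^j$ and $q_j/i^j$ are real, that is, if $i\xi$ and $iq$ are symmetric. If $i^{-N}A$, $i^{1-N}B$ and $i^{1-N}C$ are symmetric, a change of basis makes $F$ imaginary and $\mathbf b,\mathbf c$ real. Then $\bar H=-\varepsilon H\varepsilon$, so $u(\rho,-z)=\overline{u(\rho,z)}$ and the solution is reflection symmetric.

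### Special cases

1. For $N=1$ and $(A,B,C)=(w-ia,M,e)$, one has $Y=x-yH$ and $\xi=M/(x-iay)$. This is the Kerr–Newman solution, with $k^2=M^2-a^2-e^2$.

2. In the notation of [1], the solution of that paper is the case $N=2$ with $A=w^2-i(a-b)w+d-\delta$, $B=M(w+ib)$ and $C=i\mu$.

3. For $N=3$, take
$$A=w^3+ia_1w^2+a_2w+ia_3,\qquad B=Mw^2+ib_1w+b_2,\qquad C=i\mu w,$$
with real coefficients. Condition (4) becomes
$$2a_2+a_1^2-M^2=-3k^2,\qquad a_2^2+2a_1a_3-2Mb_2-b_1^2+\mu^2=3k^4,\qquad b_2^2-a_3^2=k^6. \tag{9}$$
The moments $m_1=iJ$, $m_2=Q$ and $m_3=iS_3$ are determined by
$$b_1=J+Ma_1,\qquad b_2=Q-Ja_1+Ma_2,\qquad Ma_3=-(S_3+Qa_1+Ja_2). \tag{10}$$

## III. MATCHING TO MODELS OF NEUTRON STARS

### A. Multipole moments

The relativistic multipole moments of order $j$ equal $m_j$ and $q_j$ plus polynomials in the lower coefficients and their conjugates. There is no correction for $j\le2$ [19]. Prescribing the moments through order $n$ is thus the same as prescribing $m_j,q_j$ for $j\le n$.

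**Theorem 2.** *Let $m_j,q_j$ $(0\le j\le n)$ be arbitrary.*

*(a) There is a rational solution of degree $n+1$ with these coefficients. No lower degree suffices for all data.*

*(b) Let $M,a,e$ be real and $k^2=M^2-a^2-e^2$. There is a rational solution with these coefficients and this $k$, of degree at most $4n+11$. Its $A,B,C$ depend polynomially on $M,a,e$ and on the real and imaginary parts of the data. It reduces to the Kerr–Newman solution when $m_j=M(ia)^j$ and $q_j=e(ia)^j$.*

*In both parts, symmetric data give a reflection-symmetric solution. Vanishing $q_j$ (and $e$) give a vacuum solution.*

*Proof of (a).* Let $N=n+1$, and let $[\,\cdot\,]_+$ denote the polynomial part at infinity. For any monic $A$ of degree $N$, the polynomials $B=[A\xi]_+$ and $C=[Aq]_+$ involve only the prescribed coefficients and reproduce them in (3). It remains to solve (4) for $A$.

For vanishing data and $k=i$, a solution is $A_0=(w-i)^N$. The linearization of (4) there is $A_1\mapsto\tilde A_0A_1+A_0\tilde A_1$. It maps complex polynomials of degree $<N$ to real polynomials of degree $<2N$. It is injective because $A_0$ and $\tilde A_0$ are coprime, and so it is bijective.

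The implicit function theorem now solves (4) for small data. By local uniqueness, symmetric data give $A(w)=(-1)^N\tilde A(-w)$. Applying this to $m_j/L^{j+1}$, $q_j/L^{j+1}$ and rescaling $w$ gives the solution with $k=iL$, for every large $L$.

Conversely, for given $B,C,k^2$ only finitely many $A$ satisfy (4). Solutions of degree $N$ therefore form a semialgebraic set of dimension at most $4N+1$. For $N\le n$ this is less than the dimension $4n+4$ of the data. For symmetric triples the corresponding numbers are $2N+1$ and $2n+2$. ∎

For (b), and again in Sec. III C, we need transformations of the axis data that preserve (4). They are elements of the Geroch group [5,14,20], written in a basis adapted to reflection symmetry. Define the constant matrix $T$ by
$$s=T(1,\xi,q)^T=(1-i\xi,\;iq,\;1+i\xi)^T .$$
Symmetric data have symmetric $s$, and
$$\tilde s_1s_3+\tilde s_3s_1+2\tilde s_2s_2=2(1-\tilde\xi\xi+\tilde qq). \tag{11}$$
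The form (11) is preserved by
$$U_+(\alpha,\beta)=\begin{pmatrix}1&-2\tilde\alpha&\beta-\tilde\alpha\alpha\\0&1&\alpha\\0&0&1\end{pmatrix},\qquad D(\lambda)={\rm diag}(\lambda,1,\lambda^{-1}),$$
whenever $\tilde\beta=-\beta$ and $\tilde\lambda=\lambda$. It is also preserved by the matrices $U_-$ obtained from $U_+$ by reversing the order of the coordinates.

If $\tilde\beta_1=-\beta_1$ and $\beta_2=(\lambda-1)/\beta_1$, direct multiplication gives Whitehead's identity
$$D(\lambda)=U_+(0,-\lambda\beta_2)\,U_-(0,-\beta_1/\lambda)\,U_+(0,\beta_2)\,U_-(0,\beta_1). \tag{12}$$

For $h$ holomorphic at infinity, define the truncation
$$\langle h\rangle_d=\Delta^{-d}[\Delta^dh]_+ .$$
It satisfies $h-\langle h\rangle_d=O(w^{-2d-1})$, and it commutes with the tilde and with $w\to-w$.

*Proof of (b).* Complete the data for $j>n$ with the Kerr–Newman coefficients. Put $X_i=s_i/s_3$ and $\mathcal N=X_1+\tilde X_1+2\tilde X_2X_2$, and mark Kerr–Newman quantities with a superscript 0. Define the power series in $1/w$
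$$\lambda=(\mathcal N/\mathcal N^0)^{1/2},\qquad \alpha=X_2-\lambda X_2^0,\qquad \beta=X_1-\lambda^2X_1^0+2\lambda\tilde\alpha X^0_2+\tilde\alpha\alpha .$$
Then $\beta+\tilde\beta=\mathcal N-\lambda^2\mathcal N^0=0$, and $U_+(\alpha,\beta)D(\lambda)s^0$ is proportional to $s$.

Use (12) with $\beta_1=iw/\Delta$, take $d=\lceil(n+1)/2\rceil$, and truncate:
$$G=U_+\big(\langle\alpha\rangle_d,\langle\beta-\lambda\beta_2\rangle_d\big)\,U_-\big(0,-\langle\beta_1/\lambda\rangle_d\big)\,U_+\big(0,\langle\beta_2\rangle_d\big)\,U_-(0,\beta_1),$$
$$(A,B,C)^T=\Delta^{4d+1}\,T^{-1}GT\,(w-ia,M,e)^T. \tag{13}$$
These are polynomials. Since $G$ preserves (11) *exactly* and $G(\infty)=1$, they satisfy (4) with $N=8d+3\le4n+11$. Since $G-U_+(\alpha,\beta)D(\lambda)=O(w^{-n-2})$, they have the prescribed coefficients.

Each step is polynomial in the data and preserves symmetry. In the vacuum case $\alpha=0$. For Kerr–Newman data $\lambda=1$ and $\alpha=\beta=0$, so $G=1$. ∎

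### B. Slow rotation

By Theorem 2(a), degree three realizes all values of $M,J,Q,\mu$. It also closes the slow-rotation gap found in [7], with real $k$ and with the current octupole fitted as well.

**Proposition.** *Fix $M>0$, $c>1$ and real $s_0,\mu_0$. For small $j$, Eqs. (9) and (10) have a solution with*
$$J=jM^2,\qquad Q=-cj^2M^3,\qquad S_3=-s_0j^3M^4,\qquad \mu=\mu_0j^2M^2 .$$
*It is analytic in $j$ and reduces to the Schwarzschild solution at $j=0$.*

*Proof.* Set $M=1$, $a_1=jp$ and $k^2=1+jh$. The first equation in (9) gives $a_2=-1-t$, with $t=(3jh+j^2p^2)/2$. Insert (10), and put
$$E=t^2+j^2\left[(p+1)^2+2(c-1)-3h^2\right].$$
The other two equations in (9) become
$$E+2j^2pt+O(j^4)=0,\qquad E+2j^2(c+p-1)t-j^3h^3+O(j^4)=0 .$$
Divide the first by $j^2$ and their difference by $j^3$. The resulting polynomial equations reduce at $j=0$ to
$$(p+1)^2+2(c-1)-\tfrac34h^2=0,\qquad h\left[h^2-3(c-1)\right]=0 .$$
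These hold for $h^2=3(c-1)$ and $(p+1)^2=(c-1)/4$. The Jacobian there is $12(p+1)(c-1)\ne0$, so the implicit function theorem applies. At $j=0$ we have $A=w(w^2-1)$ and $B=w^2-1$, so $\xi(0,z)=1/z$. ∎

### C. The whole exterior field

Agreement of finitely many moments does not locate the singularities of a model, nor bound its error near the star. We now obtain both kinds of control.

Let the star occupy a compact axisymmetric set $\mathcal K$ in the space of Weyl coordinates. Assume that its meridional section $K=\{z\pm i\rho\}\subset\mathbb C$ is connected, is not a point, and has connected complement $\mathcal D$ in the Riemann sphere. Put the origin in $K$. Choose any real or imaginary $k$, possibly zero, such that $K$ contains the segment from $-k$ to $k$.

**Theorem 3.** *Let $(\mathcal E,\Phi)$ be a smooth axisymmetric solution of the Ernst equations outside $\mathcal K$, with $f>0$ and*
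$$|\mathcal E-1|+|\Phi|+r(|\nabla\mathcal E|+|\nabla\Phi|)\to0\qquad(r\to\infty).$$
*Let $\mathcal U$ be any neighbourhood of $\mathcal K$. There are constants $C_0$ and $\theta<1$ such that, for every large $n$, some rational solution $(\mathcal E_n,\Phi_n)$ with this $k$ and of degree at most $C_0n$ has the following properties.*

*(i) Its multipole moments through order $n$ are those of $(\mathcal E,\Phi)$.*

*(ii) Outside $\mathcal U$ it is real analytic and has $f_n>0$.*

*(iii) Everywhere outside $\mathcal U$,*
$$|\mathcal E_n-\mathcal E|+|\Phi_n-\Phi|\le C_0\,\theta^n/r .$$

*The metric functions and the electromagnetic potential converge at the same rate, with all derivatives, on compact sets outside $\mathcal U$. If the given field is a vacuum field, or if it and $\mathcal K$ are reflection symmetric, the approximants can be chosen likewise.*

The proof has three ingredients. We continue the axis data to all of $\mathcal D$. We write them as a finite product of the matrices $U_\pm$, whose arguments can be approximated freely without violating (4). We then show that the field depends continuously on the data, up to the star.

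Let $\tau$ map $\mathcal D$ conformally onto the unit disc, with $\tau(\infty)=0$ and $\tilde\tau=\tau$. It is odd if $\mathcal K$ is reflection symmetric. The upper half $\mathcal D_+$ of $\mathcal D$ is simply connected and borders on two half-axes. We identify its points with $\zeta=z+i\rho$.

The first lemma is a global version of the monodromy construction of Refs. [20].

**Lemma 1.** *The values $g(0,z)$ on the upper half-axis extend to a holomorphic matrix $\mathcal M(w)$ on $\mathcal D$. It satisfies $\mathcal M^2=1$, $\mathcal M(\infty)=g_0$ and $\eta\mathcal M(\bar w)^\dagger\eta=\mathcal M(w)$. On the lower half-axis, $\mathcal M(z)=g_0\,g(0,z)\,g_0$.*

*Proof.* In this proof and in Lemma 3, $Y$ denotes the scalar root $[(\zeta-w)(\bar\zeta-w)]^{1/2}$. Put $\kappa=(\bar\zeta-w)/Y$ and consider the linear system [21]
$$d\Psi=\mathcal A\Psi,\qquad \mathcal A=\tfrac12\left[(1-\kappa)\mathcal J_\zeta\,d\zeta+(1-\kappa^{-1})\mathcal J_{\bar\zeta}\,d\bar\zeta\right]. \tag{14}$$
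It is integrable, because (1) and $d\mathcal J=\mathcal J\wedge\mathcal J$ give
$$d\mathcal A=\mathcal A\wedge\mathcal A=\tfrac12\left[1-(z-w)/Y\right]\mathcal J\wedge\mathcal J .$$

Fix $w\in\mathcal D_+$. The double cover of $\mathcal D_+$ branched at $\zeta=w$ is simply connected, and $\mathcal A$ is smooth on it in the local coordinate $(\zeta-w)^{1/2}$. The form $\mathcal A$ vanishes along the copy of the upper half-axis on which $Y=z-w$. Let $\Psi$ be the solution equal to 1 there.

Since $g$ anticommutes with $\mathcal J$, the matrices $\Psi(\zeta,-Y)$ and $g\Psi(\zeta,Y)$ satisfy the same system. Hence
$$\Psi(\zeta,-Y)=g(\zeta)\,\Psi(\zeta,Y)\,\mathcal M(w), \tag{15}$$
with $\mathcal M$ independent of $\zeta$. Computing $\Psi$ along fixed paths shows that $\mathcal M$ is holomorphic in $w$. Evaluating (15) at the branch point gives
$$\mathcal M(w)=\Psi_*^{-1}g(w)\Psi_*,\qquad \Psi_*=\Psi|_{\zeta=w},$$
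so $\mathcal M^2=1$. We now find the boundary values.

As $w$ approaches the upper half-axis, reach it vertically from ${\rm Re}\,w$. Along this segment $\int|\mathcal A|=O({\rm Im}\,w)$. Hence $\Psi_*\to1$ and $\mathcal M\to g(0,z)$.

As $w\to\infty$, reach it along the circle $|\zeta|=|w|$. There $|\mathcal J|=o(1/|w|)$ and $1\le|\kappa|^2\le2|w|/|\zeta-w|$. Hence $\int|\mathcal A|\to0$ and $\mathcal M\to g_0$.

For fixed $w$, transport along a large semicircle tends to 1 and arrives at the lower half-axis with $Y=w-z$. Along that half-axis $\mathcal A=\mathcal J$, so $\Psi=gg_0$ there. The vertical-segment estimate then gives the boundary value $g_0gg_0$.

All these boundary values are $\eta$-Hermitian. Schwarz reflection extends $\mathcal M$ to $\mathcal D$, and the singularity at infinity is removable. ∎

In particular, the series (3) of the given field converge near infinity. If the field is reflection symmetric, the last statement of the lemma shows that $T\mathcal MT^{-1}$ has symmetric entries.

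Below, $\tilde v$ denotes the row with entries $\tilde v_i$, and $e_1=(1,0,0)^T$.

**Lemma 2.** *Let $\theta_2<1$. On $|\tau|\le\theta_2$ one has $\mathcal M=2v\tilde v\eta-1$, where $\tilde v\eta v=1$, $v(\infty)=e_1$ and*
$$v=T^{-1}\prod_{i=1}^{I}U_\pm(\alpha_i,\beta_i)\,Te_1 \tag{16}$$
*for some finite $I$, with holomorphic $\alpha_i$ and $\beta_i=-\tilde\beta_i$. In the vacuum case all $\alpha_i$ vanish. In the reflection-symmetric case all $\alpha_i,\beta_i$ are symmetric.*

*Proof.* Solve Kato's transport equation
$$\frac{dG}{dw}=\frac12\frac{d\mathcal M}{dw}\,\mathcal M\,G,\qquad G(\infty)=1,$$
on the simply connected domain $\mathcal D$. Then $\mathcal M=Gg_0G^{-1}$ and $\eta G(\bar w)^\dagger\eta\,G(w)=1$. From now on write $G$ in the basis $s$, where it preserves (11).

Put $G_\epsilon(w)=G(\tau^{-1}(\epsilon\tau(w)))$, so that $G_0=1$ and $G_1=G$. Subdividing $0\le\epsilon\le1$ writes $G$ as a finite product of matrices $G_{\epsilon'}G_\epsilon^{-1}$. Each preserves (11), equals 1 at infinity, and is uniformly close to 1 on $|\tau|\le\theta_2$.

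Such a matrix has a unique decomposition into lower unipotent, diagonal and upper unipotent factors. By uniqueness, each factor preserves (11). The decomposition is therefore
$$U_-\;{\rm diag}(d_1,d_2,1/\tilde d_1)\;U_+,\qquad \tilde d_2d_2=1 .$$
With $\lambda=(\tilde d_1d_1)^{1/2}$, the diagonal factor equals $D(\lambda)Z$, where $Z={\rm diag}(d_1/\lambda,d_2,d_1/\lambda)$.

Conjugation by $Z$ preserves the families $U_\pm$ and fixes $D$. Moreover, $Z$ multiplies $Te_1=(1,0,1)^T$ by a scalar $h$ with $\tilde hh=1$. We may therefore move every $Z$ to the right and discard it without changing $v\tilde v$.

Finally, expand each $D(\lambda)$ by (12), with $\beta_1=i\tau$. The quotient $(\lambda-1)/\beta_1$ is holomorphic, because $\lambda(\infty)=1$ and the only zero of $\tau$ is a simple one at infinity. Every operation used preserves symmetry, and also the block form that characterizes the vacuum case. ∎

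Fix $\theta_1<\theta_2$, and let $\Gamma$ be the curve $|\tau|=\theta_1$, oriented counterclockwise around $K$. For $h\in L^2(\Gamma)$ write $h=[h]_++[h]_-$. Here $[h]_+$ is holomorphic inside $\Gamma$, while $[h]_-$ is holomorphic outside and vanishes at infinity. Let $\mathcal H$ be the Hardy space of functions of the latter type.

For $\zeta$ outside $\Gamma$, including $\zeta=\infty$, the function
$$R(w)=(1-2zw/r^2+w^2/r^2)^{1/2},\qquad R(0)=1,$$
is holomorphic and nonzero on and inside $\Gamma$. For $\psi\in\mathbb C\oplus\mathcal H$ define
$$\mathcal L\psi=\tilde v\eta\,[\psi v/R]_-\in\mathcal H,\qquad V[\psi]=\psi(\infty)e_1+\frac1{2\pi ir}\oint_\Gamma\frac{\psi v}R\,dw. \tag{17}$$
The equation $\mathcal L\psi=0$ is a contour form of Sibgatullin's integral equation [22]. We need to know that it is nondegenerate at every point of the exterior.

**Lemma 3.** *Let $v$ be holomorphic on and outside $\Gamma$, with $\tilde v\eta v=1$, $v(\infty)=e_1$ and $\mathcal M=2v\tilde v\eta-1$. For every $\zeta$ outside $\Gamma$, the operator $\mathcal L$ is onto and has a one-dimensional kernel. If $\psi$ spans the kernel, then $V[\psi]$ is a nonzero multiple of the vector $V(\zeta)$ of the given solution.*

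*Proof.* Multiplication by $\tilde v\eta$ commutes with $[\,\cdot\,]_-$ up to a compact operator. Hence $\mathcal L$ is a compact perturbation of $\psi\mapsto[\psi/R]_-$. The latter map annihilates constants and is invertible on $\mathcal H$, with inverse $h\mapsto[Rh]_-$. So $\mathcal L$ is Fredholm of index one. It suffices to show that $\psi\mapsto V[\psi]$ maps its kernel injectively into the line through $V(\zeta)$.

*Points off the axis.* Join $\zeta$ to two nearby points of the upper half-axis by smooth arcs $c_1,c_2$ that lie outside $\Gamma$ and meet only at $\zeta$. Together with their mirror images, the arcs bound a thin lens.

For $w\notin c_i\cup\bar c_i$, integrate (14) along $c_i$, starting from $\Psi=1$ and $Y=z-w$. Call the final values $\Psi_i(w)$ and $Y_i(w)$. The matrix $\Psi_i$ is holomorphic and invertible off $c_i\cup\bar c_i$, with $\Psi_i(\infty)=1$. It is bounded near $\zeta$ and $\bar\zeta$, because the singularity of (14) has order $1/2$. Also $Y_i\sim-w$ at infinity, and $Y_i=rR$ inside $\Gamma$.

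Outside the lens, $Y_2=Y_1$ and $\Psi_2=\Psi_1$. Inside it, $Y_2=-Y_1$ and $\Psi_2=g\Psi_1\mathcal M$, where $g=g(\zeta)$. For $w\in\mathcal D_+$ these relations follow from the proof of Lemma 1. For other $w$ they follow by analytic continuation.

Now let $\mathcal L\psi=0$, and put
$$\nu=r^{-1}[\psi v/R]_-,\qquad \chi_i=\psi v-Y_i\nu .$$
On $\Gamma$ we have $\chi_i=R[\psi v/R]_+$, so $\chi_i$ extends holomorphically inside $\Gamma$. At infinity, $\chi_i(\infty)=V[\psi]$. Since $\tilde v\eta\nu=0$, we have $\mathcal Mv=v$ and $\mathcal M\nu=-\nu$. Consequently
$$\Psi_2\chi_2=\Psi_1\chi_1\ \text{ outside the lens},\qquad \Psi_2\chi_2=g\Psi_1\chi_1\ \text{ inside it}.$$

The two functions
$$(1+g)\Psi_i\chi_i,\qquad (1-g)\Psi_i\chi_i/Y_i$$
are therefore independent of $i$, and so are holomorphic on the sphere except at $\zeta$ and $\bar\zeta$. At these points they grow at most like an inverse square root, so the singularities are removable. Both functions are thus constant, and the second vanishes at infinity.

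It follows that $\Psi_i\chi_i\equiv V[\psi]$ and $gV[\psi]=V[\psi]$. Hence $V[\psi]$ is a multiple of $V(\zeta)$. If it is zero, then $\chi_i=0$ and $\psi=\tilde v\eta\chi_i=0$.

*Points on the axis and at infinity.* Here $R=1-w/z$, with $R=1$ for $z=\infty$. If $\mathcal L\psi=0$, the vector $\chi=\psi v-R[\psi v/R]_-$ is holomorphic on the whole sphere and hence constant. Evaluation at $w=z$ gives $\chi=\psi(z)v(z)$. Moreover, $\psi=\tilde v\eta\chi$, so $\chi$ determines $\psi$.

The integral in (17) has vanishing first component when $\mathcal L\psi=0$. Evaluation at $w=\infty$ therefore gives $V[\psi]=\chi$ for $z>0$ or $z=\infty$, and $V[\psi]=g_0\chi$ for $z<0$. By Lemma 1, in each case this vector is a multiple of $V(\zeta)$. ∎

*Proof of Theorem 3.* Choose $\theta_0<\theta_1<\theta_2<1$ so that the compact set $\mathcal X=\{|\tau(\zeta)|\le\theta_0\}$ contains the complement of $\mathcal U$ in its interior. Take $v$ from Lemma 2, and put $l=\lceil(n+1)/2\rceil$.

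*Approximation of the data.* Let $h$ be one of the functions $\alpha_i,\beta_i$ in (16). By the Bernstein–Walsh theorem [23], a function holomorphic near a closed Jordan region is approximated there by polynomials, with an error that decreases geometrically in the degree. Apply this in the variable $1/(w-k)$. We obtain $h_d$, a polynomial of degree $d$ in that variable, with
$$|h-h_d|\le C_1\theta_3^{\,d}\quad\text{on }|\tau|\le\theta_1,\qquad\theta_3<1 .$$

Replace $h_d$ by $h_d+\langle h-h_d\rangle_l$. The new approximation agrees with $h$ up to $O(w^{-n-2})$. Cauchy's formula on a fixed large circle bounds the correction on $\Gamma$ by $C_2^{\,l}\theta_3^{\,d}$. If $d$ is a sufficiently large fixed multiple of $l$, the total error is therefore $O(\theta^n)$ for some $\theta<1$.

Averaging under $h\mapsto-\tilde h$ restores the condition on the $\beta_i$. In the symmetric case we also average under $h(w)\mapsto\tilde h(-w)$. Neither operation spoils the estimate or the agreement at infinity, and the result is still a polynomial divided by $\Delta^d$. In the vacuum case we keep $\alpha_i=0$.

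Insert these approximations in (16) and call the result $v_n$. Then
$$\tilde v_n\eta v_n=1,\qquad v_n-v=O(w^{-n-2}),\qquad \sup_\Gamma|v_n-v|=O(\theta^n).$$
The vector $(A,B,C)^T=\Delta^{2Id}v_n$ is polynomial and satisfies (4) with $N=4Id=O(n)$. Theorem 1 turns it into a rational solution. This solution has property (i), together with the stated vacuum and reflection properties.

*Stability.* Recall that $V_1+V_2=1$ for the given solution. By Lemma 3, the map
$$\psi\mapsto\big(\mathcal L\psi,\;V_1[\psi]+V_2[\psi]\big) \tag{18}$$
is an isomorphism at every point of $\mathcal X$. It depends continuously on the point in operator norm, so its inverse is uniformly bounded.

Replacing $v$ by $v_n$ changes (18) by $O(\theta^n)$, uniformly on $\mathcal X$. For large $n$ the perturbed map is therefore invertible throughout $\mathcal X$. The preimages $\psi_n$ and $\psi$ of $(0,1)$ under the two maps differ by $O(\theta^n)$.

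Let $V^{(n)}$ be the vector (17) formed with $v_n$ and $\psi_n$. It is real analytic at the finite points of $\mathcal X$, because the operators are. Its second and third components carry the explicit factor $1/r$ in (17). Hence
$$\mathcal E_n=1-2V^{(n)}_2,\qquad \Phi_n=V^{(n)}_3$$
satisfy (iii). Since $f$ has a positive lower bound on $\mathcal X$, they also satisfy (ii). Differentiating the inverse of (18) gives the same rate for all derivatives on compact sets.

*Identification.* The rational solution is regular outside some large ball and satisfies the hypotheses of the theorem there. Its monodromy matrix is $2v_n\tilde v_n\eta-1$. Apply Lemma 3 to it with a large circle as contour.

For $\zeta$ beyond that circle, deforming the contour changes neither $\mathcal L\psi_n=0$ nor $V[\psi_n]$. Thus $(\mathcal E_n,\Phi_n)$ coincides with the rational solution at large $r$, and by analyticity throughout $\mathcal X$. Any singularity of the rational expressions for these potentials in $\mathcal X$ is therefore removable.

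Finally, $\omega$, $\gamma$ and $A_\varphi$ are obtained by integrating (2) from the upper half-axis. They are consequently regular, agree with (5) by analyticity, and converge as claimed. ∎

These results have limits. The value of $|k|$ in Theorem 2(a) may exceed the stellar radius, so regularity near the star comes from Theorem 3 and not from the solution of least degree. The constants in Theorem 3 depend on the field and on $\mathcal U$, and have not been optimized. Any ergoregion must be included in $\mathcal K$, and no interior solution is constructed. It remains to determine numerically how small a degree suffices for realistic equations of state.
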